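\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tD}{\widetilde{\Delta}}

\begin{document}

\title[A short proof of Legendrian position]{A short proof of Legendrian position for veering triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsang proved that the veering triangulation of an Anosov flow with orientable foliations can be positioned so that its edges are Legendrian for some strongly adapted bicontact structure supporting the flow.
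We give a short proof, in which the edges are found by a shooting argument for a Legendrian vector field.
The proof uses no Birkhoff section and never alters the flow, and it applies to every supporting bicontact structure.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

An \textbf{Anosov flow} $\phi$ on a closed oriented 3-manifold $M$ stretches one direction transverse to its orbits and shrinks another.
This paper concerns two structures that record such a flow.

The first is combinatorial.
When $\phi$ has no perfect fits relative to a finite set $\Cc$ of closed orbits, a construction of Agol and Gu\'eritaud \cite{Ago11, Gue16} gives a \textbf{veering triangulation} $\Delta$ of $M \setminus \Cc$, whose edges are colored red and blue.
Landry, Minsky and Taylor \cite{LMT23} showed that $\Delta$ can be made transverse to the flow.

The second comes from contact geometry.
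Mitsumatsu \cite{Mit95} and Eliashberg--Thurston \cite{ET98} observed that if the stable and unstable foliations are orientable, then the direction of the flow is the transverse intersection of a positive contact structure $\xi_+$ and a negative contact structure $\xi_-$.
Such a pair is a \textbf{bicontact structure supporting} $\phi$.
It is \textbf{strongly adapted} if $\xi_-$ contains the Reeb vector field of some contact form for $\xi_+$.
Hozoori \cite{Hoz24} proved that this can always be arranged.

Tsang connected the two structures.
Say that $\Delta$ is in \textbf{Legendrian position} if it is in transverse position, its blue edges are tangent to $\xi_+$, and its red edges are tangent to $\xi_-$ (see Definition~\ref{defn:position}).

\begin{thm}[Tsang {\cite[Theorem 1.1]{Tsa26}}] \label{thm:tsang}
Suppose that $\phi$ is an Anosov flow on a closed oriented 3-manifold, that its stable and unstable foliations are orientable, and that it has no perfect fits relative to $\Cc$.
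Then $\phi$ is supported by a strongly adapted bicontact structure for which the veering triangulation of $(\phi,\Cc)$ can be put in Legendrian position.
\end{thm}

Our aim is to give a short proof of this theorem.
The proof shows that the bicontact structure may be prescribed.

\begin{thm} \label{thm:main}
Let $\phi$ and $\Cc$ be as in Theorem~\ref{thm:tsang}.
For every bicontact structure supporting $\phi$, the veering triangulation of $(\phi,\Cc)$ can be put in Legendrian position.
\end{thm}

Theorem~\ref{thm:tsang} follows from Theorem~\ref{thm:main} and Hozoori's existence theorem, which we reprove in Lemma~\ref{lem:adapted}.
As input we use only the basic theory of the orbit space and the Agol--Gu\'eritaud construction.
In particular we use no result of \cite{Tsa26}, nor the transversality theorem of \cite{LMT23}.
Tsang also proves a companion theorem on steady position for general pseudo-Anosov flows \cite[Theorem 1.2]{Tsa26}, which we do not treat.

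\subsection{Strategy of proof}

Each edge of $\Delta$ corresponds to a rectangle in the orbit space of $\phi$, and has to project to a diagonal of that rectangle.
A diagonal has exactly one Legendrian lift.
So the problem is to choose the diagonals in such a way that their lifts pass over one another in the correct order.

In \cite{Tsa26}, a Birkhoff section is used to put a flat structure on the punctured orbit space.
Piecewise linear diagonals are pulled tight around auxiliary points and compared case by case, and are then separated and smoothed.
The bicontact structure of the section is extended over its boundary orbits.
This produces a new flow, which is finally identified with $\phi$ by a uniqueness theorem.

We fix the bicontact structure at the start, and argue in three steps.
\begin{enumerate}
\item \emph{Shooting.}
Take any vector field in $\xi_-$ transverse to the flow.
Its integral curves project to the orbit space, and by the intermediate value theorem some of these projections join the two vertices of a given red rectangle.
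We take the one that starts out steepest, and do the same for blue.
A sweeping argument shows that two such diagonals meet at most once.
This puts all crossings between edges of the same color in the correct order.
\item \emph{Turning.}
Up to deck transformations, finitely many crossings between red and blue edges can be in the wrong order.
Each is corrected by turning the blue diagonal near the crossing.
\item \emph{Stacking.}
An explicit formula places the tetrahedra over the diagonals.
An isotopy along the flow then moves the edges to the Legendrian lifts.
\end{enumerate}

Building the triangulation from diagonals is the approach of \cite[Section 5]{LMT23}, and the formula in step (3) takes the place of an averaging argument there.
Lifting diagonals according to their slopes is taken from \cite{Tsa26}, and step (2) is a version of the removal of misalignments in \cite[Section 7.3]{Tsa26}.
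Step (1) adapts the classical use of extremal solutions in two-point boundary value problems, for which see \cite{DH06}.
It replaces the Birkhoff section and all the constructions that depend on it.

\subsection*{Outline of paper}

Sections~\ref{sec:flows} and~\ref{sec:veering} contain background and three preliminary lemmas.
Section~\ref{sec:fill} stacks the tetrahedra over a given system of diagonals, and Section~\ref{sec:shoot} constructs the diagonals.
Section~\ref{sec:perturb} corrects the red--blue crossings and completes the proof.

\section{Anosov flows} \label{sec:flows}

Throughout, $M$ is closed, connected and oriented, and $\Gamma = \pi_1 M$.
The flow $\phi$ is smooth and Anosov, with generator $X$ and splitting $TM = E^s \oplus \R X \oplus E^u$, where $E^s$ and $E^u$ are orientable.
Objects on $M$ and their lifts to the universal cover $\tM$ have the same names.

\subsection{Orbit space}

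We use the following standard facts; see \cite{Bar95, Fen94}, and \cite{HPS77} for the regularity.
\begin{itemize}
\item The orbits in $\tM$ form a plane $\Orb$, and the projection $\pi \colon \tM \to \Orb$ is a smooth principal $\R$-bundle.
We identify a point of $\Orb$ with the orbit over it.
\item The stable and unstable foliations project to transverse $C^1$ foliations of $\Orb$.
A stable leaf meets an unstable leaf at most once.
Each strong unstable leaf in $\tM$ projects homeomorphically onto an unstable leaf.
\item The \textbf{periodic} points of $\Orb$, those with nontrivial stabilizer, are countable, and no leaf contains two of them.
The lifts of finitely many closed orbits form a closed discrete subset of $\Orb$.
\end{itemize}
We draw unstable leaves horizontally and stable leaves vertically.
We orient them $\Gamma$-invariantly so that (right, up, $X$) is a positive frame.
A line tangent to $\Orb$ is \textbf{positive} or \textbf{negative} according to the sign of its slope, and a smooth arc is positive or negative if all its tangent lines are.

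A \textbf{rectangle} is a copy of $[0,1]^2$ in $\Orb$ on which the two foliations are the coordinate foliations.
Two rectangles \textbf{overlap} if their interiors meet.
If two rectangles share a point, projection to the two leaves through that point represents both as products of intervals in one coordinate plane.
We use such coordinates without comment.

Let $I(A)$ be the set of stable leaves meeting a rectangle $A$, and $J(A)$ the set of unstable leaves meeting it.
Write $A \leq A'$ if $I(A') \subset I(A)$ and $J(A) \subset J(A')$, that is, if $A'$ is thinner and taller than $A$.
This is a partial order.

\subsection{Contact structures}

Near an orbit $p$, take smooth coordinates $(x,y,t)$ with $X = \partial_t$, where $\partial_x$ points right and $\partial_y$ points up at $p$.
A 1-form that annihilates $X$ can be written $\alpha = a\,dx + b\,dy$.
With primes denoting $t$-derivatives,
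\begin{equation} \label{eq:contact}
\mathcal{L}_X \alpha = a'\,dx + b'\,dy, \qquad \alpha \wedge d\alpha = (a'b - ab')\, dx \wedge dy \wedge dt.
\end{equation}
The next lemma goes back to \cite{Mit95, ET98}.

\begin{lem} \label{lem:lines}
Let $(\xi_+,\xi_-)$ support $\phi$.
Then $q \mapsto d\pi(\xi_-|_q)$ is a diffeomorphism from $\tM$ to the space of positive lines tangent to $\Orb$, and $q \mapsto d\pi(\xi_+|_q)$ is a diffeomorphism to the space of negative lines.
In both cases, later points of an orbit give steeper lines.
\end{lem}

\begin{proof}
Let $\ell_\pm(t) \subset T_p \Orb$ be the projection of $\xi_\pm$ at $\phi^t(q)$, where $p = \pi(q)$.
By \eqref{eq:contact}, $\ell_+$ turns clockwise and $\ell_-$ counterclockwise, with nonzero speed.
They never coincide, so together they turn through an angle of at most $\pi$.
In particular they have limits as $t \to \pm\infty$.

Suppose one of the limits at $+\infty$ is not vertical.
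By hyperbolicity, the corresponding contact plane at $\phi^t(q)$ approaches $E^u \oplus \R X$.
It therefore equals $E^u \oplus \R X$ along an orbit of the $\omega$-limit set in $M$, and does not turn there, a contradiction.
Likewise both limits at $-\infty$ are horizontal.
So each line makes exactly a quarter turn, from horizontal to vertical.
\end{proof}

Consequently a positive arc $d \subset \Orb$ has a unique lift tangent to $\xi_-$, and a negative arc has a unique lift tangent to $\xi_+$.
We call it the \textbf{Legendrian lift} $d^\wedge$.
It is smooth, and it moves continuously when $d$ moves continuously in the $C^1$ topology.
Two arcs of the same sign are tangent exactly where their Legendrian lifts meet.

\begin{lem}[Hozoori {\cite[Theorem A]{Hoz24}}] \label{lem:adapted}
Some strongly adapted bicontact structure supports $\phi$.
\end{lem}

\begin{proof}
It suffices to find a smooth 1-form $\alpha$ on $M$ with $\alpha(X) = 0$ such that, along every orbit,
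\begin{equation} \label{eq:signs}
a,\ a',\ a'' > 0 \quad \text{and} \quad b,\ -b',\ b'' > 0.
\end{equation}
Indeed, by \eqref{eq:contact}, $\alpha$ is then a positive contact form, $\mathcal{L}_X\alpha$ is a negative one, and their kernels are transverse.
Moreover $\mathcal{L}_X \alpha = \iota_X d\alpha$ vanishes on the Reeb field of $\alpha$.

Take continuous 1-forms $\eta^u$ and $\eta^s$ with kernels $E^s \oplus \R X$ and $E^u \oplus \R X$, positive on rightward and upward vectors respectively.
The integral
\[
\eta = \int_0^\infty r \left( (\phi^{-r})^* \eta^u + (\phi^r)^* \eta^s \right) dr
\]
converges uniformly, and the continuous form $\eta$ satisfies \eqref{eq:signs}.
So does its convolution along the flow with a fixed nonnegative bump function.
This convolution and its first two derivatives along $X$ depend continuously on $\eta$ in the $C^0$ topology.
We may therefore take $\alpha$ to be the convolution of a smooth form that annihilates $X$ and is close enough to $\eta$.
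\end{proof}

\section{Veering triangulations} \label{sec:veering}

\subsection{Agol--Gu\'eritaud construction}

Let $\Cc$ be a nonempty finite set of closed orbits, and $\tC$ its preimage in $\tM$ or in $\Orb$.
We assume \textbf{no perfect fits relative to $\Cc$}: every properly embedded, product foliated copy of $[0,1]^2 \setminus \{(1,1)\}$ in $\Orb$ meets $\tC$.
This assumption enters only through Theorem~\ref{thm:AG}.

An \textbf{edge rectangle} is a rectangle that meets $\tC$ exactly in two opposite corners, its \textbf{vertices}.
It is \textbf{red} if these are the lower left and upper right corners, and \textbf{blue} otherwise.

A \textbf{tetrahedron rectangle} $T$ meets $\tC$ in exactly four vertices, one in the interior of each side.
We name them $n,e,s,w$ after the compass directions.
Any two of them span an edge rectangle, and any three span a \textbf{face rectangle}.
The \textbf{top cells} of $T$ are $ns$, $nsw$ and $nse$; their rectangles are as tall as $T$.
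The \textbf{bottom cells} are $we$, $wen$ and $wes$; their rectangles are as wide as $T$.
The four remaining edges are the \textbf{side edges}.

\begin{thm}[Agol--Gu\'eritaud; see {\cite[Section 4]{LMT23}}, {\cite[Section 5]{SS24}}, {\cite{PS26}}] \label{thm:AG}
Take an ideal tetrahedron for each tetrahedron rectangle, and glue faces that have the same vertices.
The edges, faces and tetrahedra of the resulting complex $\tD$ correspond bijectively to the edge, face and tetrahedron rectangles.
Each edge and each face is a top cell of exactly one tetrahedron and a bottom cell of exactly one tetrahedron.
The group $\Gamma$ acts freely on the cells, with finitely many orbits.
With faces cooriented upwards, $\Delta = \tD/\Gamma$ is a veering triangulation.
\end{thm}

We will use the following form of hyperbolicity: a taller rectangle cannot sit far in the past.

\begin{lem} \label{lem:time}
Let $K_A \subset \pi^{-1}(A)$ be a $\Gamma$-equivariant family of compact sets, indexed by the edge rectangles or by the tetrahedron rectangles.
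The family is locally finite.
Moreover, there is $L > 0$ such that if $A \leq A'$, $q \in K_A$ and $\phi^t(q) \in K_{A'}$, then $t > -L$.
\end{lem}

\begin{proof}
Local finiteness holds because there are finitely many orbits of indices and $\Gamma$ acts properly on $\tM$.

For $q$ over $A$, let $\omega_A(q)$ be the length of the part of the strong unstable leaf of $q$ that lies over $A$.
By compactness, $\omega_A$ takes values in $[1/C,C]$ on $K_A$, with $C$ independent of $A$.
If $t < 0$, then since $A'$ is thinner than $A$,
\[
1/C \leq \omega_{A'}(\phi^t q) \leq \omega_A(\phi^t q) \leq C_0 \lambda^{t} C,
\]
where $C_0$ and $\lambda > 1$ are the Anosov constants.
This bounds $t$ from below.
\end{proof}

\subsection{Positions and diagonals}

A \textbf{realization} of $\Delta$ is a $\Gamma$-equivariant homeomorphism $\tD \to \tM \setminus \tC$ under which each edge projects into its own rectangle.
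It identifies $\Delta$ with a triangulation of $M \setminus \Cc$.

\begin{defn}[Transverse and Legendrian position] \label{defn:position}
A realization is in \textbf{transverse position} if its faces are positively transverse to $X$, and the closure in $M$ of each edge is a smoothly embedded compact arc transverse to the stable and unstable foliations.
It is in \textbf{Legendrian position} if, in addition, blue edges are tangent to $\xi_+$ and red edges are tangent to $\xi_-$.
\end{defn}

\begin{defn}[Simple diagonal system] \label{defn:simple}
A \textbf{diagonal} of a red (blue) edge rectangle $R$ is a smooth compact positive (negative) arc in $R$ joining its vertices.
A \textbf{diagonal system} is a $\Gamma$-equivariant choice of a diagonal $d_R$ for every $R$.
Two diagonals \textbf{cross} if their interiors meet.
The system is \textbf{simple} if the diagonals of any two distinct overlapping rectangles have at most one common point, and are transverse there.
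\end{defn}

In a simple system any two distinct diagonals have at most one common point, because diagonals of rectangles that do not overlap can share only an endpoint.
Note also that the condition holds automatically for a red and a blue diagonal, since one is an increasing graph and the other a decreasing graph.

\section{From diagonals to triangulations} \label{sec:fill}

The goal of this section is the following proposition, which involves no contact geometry.

\begin{prop} \label{prop:fill}
Let $\{d_R\}$ be a simple diagonal system.
Then $\Delta$ has a realization whose faces are smooth and positively transverse to $X$, and in which each edge $e_R$ is a smooth, relatively compact lift of the interior of $d_R$.
If $d_R$ and $d_{R'}$ cross at $p$, and the orbit $p$ meets $e_R$ before $e_{R'}$, then $R < R'$.
\end{prop}

\subsection{Quadrilaterals}

Let $T$ be a tetrahedron rectangle.
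Diagonals with a common endpoint meet nowhere else.
Hence $d_{wn} \cup d_{ne}$ lies above $d_{we}$, and $d_{ws} \cup d_{se}$ lies below it, except at $w$ and $e$.
So the four side diagonals bound a closed quadrilateral $P_T$, which $d_{we}$ cuts into two triangles.
By symmetry $d_{ns}$ also cuts it into two triangles.
Write $P_T^\circ$ for the interior of $P_T$.

\begin{lem} \label{lem:comparable}
If $P_T^\circ$ meets $P_{T'}^\circ$, then $T \leq T'$ or $T' \leq T$.
\end{lem}

\begin{proof}
If $I(T') \subset I(T)$, then $J(T) \subset J(T')$, since otherwise $n'$ or $s'$ would lie in the interior of $T$.
The same reasoning applies whenever the horizontal or the vertical intervals of $T$ and $T'$ are nested.

In the remaining case we may reflect and choose coordinates so that $T = [0,2]^2$ and $T' = [1,3]^2$.
No vertex of one rectangle is interior to the other.
So $n$ has $x \leq 1$ and $e$ has $y \leq 1$, while $w'$ has $y \geq 2$ and $s'$ has $x \geq 2$.
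Over the interval $[1,2]$, the diagonals $d_{ne}$ and $d_{w's'}$ are therefore graphs of functions $f$ and $f_1$ with
\[
f(1) \leq 2 \leq f_1(1), \qquad f(2) \leq 1 \leq f_1(2).
\]
A point $(x,y)$ of $P_T^\circ \cap P_{T'}^\circ$ satisfies $1 < x < 2$ and $f_1(x) < y < f(x)$.
Thus the two diagonals are distinct and meet on both sides of $x$, contrary to simplicity.
\end{proof}

Choose, equivariantly, a smooth section $\Sigma_T$ of $\pi$ over each $T$.

\begin{lem} \label{lem:chain}
There is $K > 0$ with the following property.
For every $p \in \Orb \setminus \tC$, the rectangles $T$ with $p \in P_T^\circ$ form a sequence $\cdots < T_{-1} < T_0 < T_1 < \cdots$, and:
\begin{enumerate}
\item the top cell of $T_i$ whose diagonal or triangle has $p$ in its interior is a bottom cell of $T_{i+1}$;
\item the times $t_i$ at which the orbit $p$ meets $\Sigma_{T_i}$ satisfy $|t_{i+1} - t_i| < K$, and $t_i \to \pm\infty$ as $i \to \pm\infty$.
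\end{enumerate}
\end{lem}

\begin{proof}
The set $\mathcal{T}(p)$ of these rectangles is totally ordered by Lemma~\ref{lem:comparable}.
Suppose first that it is nonempty, and take $T \in \mathcal{T}(p)$.
Let $A$ be the rectangle of the top cell of $T$ described in (1), and let $T^+$ be the tetrahedron having this as a bottom cell.
Then $T^+ \in \mathcal{T}(p)$ and $T < T^+$, with $J(A) = J(T)$ and $I(A) = I(T^+)$.

If $T' \in \mathcal{T}(p)$ and $T \leq T' \leq T^+$, then $A \subset T'$, so $A$ is a cell of $T'$.
It is not a side edge, because $p \in P_{T'}^\circ$.
Hence $T'$ is $T$ or $T^+$.
So $T^+$ is the immediate successor of $T$, and predecessors are found in the same way.

By Lemma~\ref{lem:time}, the sections of all elements between two given ones meet the orbit in a bounded segment, so there are finitely many such elements.
Thus $\mathcal{T}(p)$ is ordered like $\mathbb{Z}$.
The same lemma shows that $t_i$ is bounded below for $i \geq 0$ and bounded above for $i \leq 0$, so local finiteness gives $t_i \to \pm\infty$.
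The bound $K$ exists because there are finitely many orbits of pairs $(T,T^+)$.

It remains to see that $\mathcal{T}(p)$ is never empty.
Let $B_T$ be the open box of points over $P_T^\circ$ within flow time less than $K$ of $\Sigma_T$.
By (2), the union of the boxes consists of all orbits $p$ with $\mathcal{T}(p) \neq \emptyset$.
This union is open.
By local finiteness, any of its limit points lies over some $P_T$.
A point of $\partial P_T \setminus \tC$ lies on a side diagonal, hence in the interior of the quadrilateral having that edge as bottom edge.
So the union is also closed in the connected space $\tM \setminus \tC$, and is all of it.
\end{proof}

\subsection{Stacking the tetrahedra}

Along each orbit, we will give every box a mass and then rearrange the masses in the order of Lemma~\ref{lem:chain}.

\begin{proof}[Proof of Proposition~\ref{prop:fill}]
Choose, equivariantly, smooth functions $\rho_T \geq 0$ on $\tM$ with $\rho_T > 0$ exactly on the box $B_T$.
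Since the boxes cover $\tM \setminus \tC$, the locally finite sum $\rho = \sum_T \rho_T$ is positive there.
For $q$ over $P_T \setminus \tC$, put
\begin{align*}
m_T(q) &= \int_{-\infty}^{\infty} \rho_T(\phi^t q)\, dt, \\
\Phi_T(q) &= \sum_{T' \geq T} \int_{-\infty}^0 \rho_{T'}(\phi^t q)\, dt \; - \sum_{T' < T} \int_0^{\infty} \rho_{T'}(\phi^t q)\, dt.
\end{align*}
The function $m_T$ is constant on orbits, positive over $P_T^\circ$, and zero over $\partial P_T$.
By Lemma~\ref{lem:time}, applied to the closed boxes, both sums are locally finite.
So $\Phi_T$ is smooth.
Every $T'$ whose box meets the orbit of $q$ is comparable with $T$, by Lemma~\ref{lem:comparable}.
Therefore
\[
X \Phi_T = \rho > 0.
\]
Lemma~\ref{lem:time} also shows that, a uniform time after $\Sigma_T$, the second sum vanishes and $\Phi_T \geq m_T$.
Likewise, a uniform time before $\Sigma_T$, the first sum vanishes and $\Phi_T \leq 0$.

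It follows that $\{\Phi_T = 0\}$ and $\{\Phi_T = m_T\}$ are smooth, relatively compact sections over $P_T \setminus \tC$, which agree exactly over $\partial P_T$.
The region
\[
\widehat{T} = \{0 \leq \Phi_T \leq m_T\}
\]
between them is an ideal tetrahedron, once we divide the lower section along $d_{we}$ and the upper section along $d_{ns}$.
The flow enters $\widehat{T}$ transversely through the bottom faces and leaves through the top faces.

Now fix an orbit $p \notin \tC$, with its sequence $(T_i)$.
Passing from $\Phi_{T_i}$ to $\Phi_{T_{i+1}}$ moves one term from the first sum to the second, so on this orbit
\[
\Phi_{T_{i+1}} = \Phi_{T_i} - m_{T_i}.
\]
Thus the segments $\widehat{T}_i \cap p$ are laid end to end in order.
They cover the orbit, by Lemma~\ref{lem:chain}(2).

In particular, two tetrahedra that share a face in $\tD$ give the same section over the interior of its triangle, and by continuity over its sides.
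So the regions $\widehat{T}$ fit together to give a continuous equivariant map $\tD \to \tM \setminus \tC$.
Every point of $\tD$ over $p$ lies in some $T_i$, since a side edge is the bottom edge of another tetrahedron.
By Lemma~\ref{lem:chain}(1), the segments in the $T_i$ are joined end to end in $\tD$ as well.
Hence the map is bijective.
The regions $\widehat{T}$ form a locally finite closed cover of $\tM \setminus \tC$, so it is a homeomorphism.

Finally, suppose that the orbit $p$ meets $e_R$ before $e_{R'}$.
Let $T$ have bottom edge $R$, and let $T'$ have top edge $R'$.
The segment $\widehat{T} \cap p$ starts before $\widehat{T'} \cap p$ ends, so $R < T \leq T' < R'$.
\end{proof}

\section{Constructing diagonals by shooting} \label{sec:shoot}

From now on we fix a bicontact structure $(\xi_+,\xi_-)$ supporting $\phi$.

\begin{prop} \label{prop:shoot}
A simple diagonal system exists.
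\end{prop}

The two colors can be treated separately.
We treat red; for blue, use $\xi_+$ and exchange left with right.

\subsection{The steepest trajectory}

Choose a smooth vector field $V$ on $M$ that is tangent to $\xi_-$ and whose projection to $\Orb$ points up and to the right.
This is possible by Lemma~\ref{lem:lines} and orientability.
A \textbf{trajectory} is the projection to $\Orb$ of an integral curve of $V$.
Trajectories are positive, and their Legendrian lifts are the integral curves.
Hence \emph{two trajectories that are tangent at a point coincide}.

Let $R$ be a red edge rectangle.
Choose $C^1$ coordinates $(x,y)$ near $R$ adapted to the foliations, with $R = [0,1]^2$.
Let $t$ be the flow time from a smooth section over a neighborhood of $R$.

\begin{lem} \label{lem:estimate}
There is a constant $C$ such that, on $\pi^{-1}(R)$,
\[
1 + |dt(V)| \leq C \left( dx(V) + dy(V) \right).
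\]
The slope $dy(V)/dx(V)$ tends uniformly to $\infty$ as $t \to +\infty$, and to $0$ as $t \to -\infty$.
\end{lem}

\begin{proof}
Write $V = V^u + V^s + hX$.
By compactness of $M$, the norms of $V^u$ and $V^s$ are bounded away from $0$ and $\infty$, and $h$ is bounded.
The forms $dx$, $dy$, $dt$ are flow invariant, so we may evaluate them after flowing back to the section, which is compact over $R$.
Up to uniform multiplicative constants, at a point of height $t$ this gives
\[
dx(V) \asymp |d\phi^{-t} V^u|, \qquad dy(V) \asymp |d\phi^{-t} V^s|, \qquad |dt(V)| \lesssim |d\phi^{-t} V^u| + |d\phi^{-t} V^s| + 1.
\]
As $t \to +\infty$, the first norm tends uniformly to $0$ and the second to $\infty$.
As $t \to -\infty$, the opposite holds.
In particular their sum is bounded below, and both claims follow.
\end{proof}

For $\tau \in \R$, follow $V$ from the point $(0,0,\tau)$.
By Lemma~\ref{lem:estimate}, the trajectory reaches the top or the right side of $R$ in finite time, and until then $|t - \tau| \leq 2C$.
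Let $\gamma_\tau$ be the trajectory up to that moment.
It depends continuously on $\tau$, since it is transverse to both sides.

The slope of $\gamma_\tau$ tends uniformly to $\infty$ as $\tau \to +\infty$, and to $0$ as $\tau \to -\infty$.
So the set of $\tau$ for which $\gamma_\tau$ ends on the closed right side is nonempty, closed and bounded above.
Let $\tau_R$ be its maximum.
For $\tau > \tau_R$ the arc $\gamma_\tau$ ends on the top side, so $\gamma_{\tau_R}$ ends at the corner $(1,1)$.
We define
\[
d_R = \gamma_{\tau_R}.
\]
Among the trajectories joining the vertices of $R$, this is the steepest at the lower left vertex.
That description does not involve the coordinates, so the choice is $\Gamma$-equivariant.

\subsection{Sweeping}

\begin{lem} \label{lem:sweep}
No arc $c \subset R$ of a trajectory has both endpoints on $d_R$ and its interior strictly to the left of $d_R$.
\end{lem}

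\begin{proof}
For $\tau \geq \tau_R$, write $\gamma_\tau$ as a graph $x = g_\tau(y)$ over $[0,1]$.
The function $g_\tau$ depends continuously on $\tau$ in the $C^1$ topology, and tends to $0$ in that topology as $\tau \to \infty$.

Suppose $c$ exists.
Replace the part of $d_R$ between the endpoints of $c$ by $c$, and write the result as $x = k(y)$.
Consider
\[
\mu(\tau) = \min_{0 \leq y \leq 1} \frac{k(y) - g_\tau(y)}{y},
\]
where the quotient means $k'(0) - g_\tau'(0)$ at $y = 0$.
This function is continuous, negative at $\tau_R$, and positive for large $\tau$.
So $\mu(\tau) = 0$ for some $\tau > \tau_R$.
Then $g_\tau \leq k \leq g_{\tau_R}$, and $\gamma_\tau$ either touches the graph of $k$ at some $y > 0$ or is tangent to it at $y = 0$.

Since $\tau > \tau_R$, the arc $\gamma_\tau$ misses $(1,1)$, and so is nowhere tangent to $d_R$.
As it lies weakly to the left of $d_R$, it meets $d_R$ only at $(0,0)$, and transversely there.
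The contact found above must therefore be a tangency with $c$.
Hence $\gamma_\tau$ contains $c$, including its upper endpoint, which is a point of $d_R$ other than $(0,0)$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shoot}]
Let $R \neq R'$ be overlapping red edge rectangles.
If $d_R$ and $d_{R'}$ were tangent somewhere, they would share a subarc of a trajectory.
Each extends that subarc in both directions until it first meets $\tC$, so they would be equal.
Thus they are transverse, and have finitely many common points.

Suppose there are at least two, and take two consecutive ones.
The subarcs of $d_R$ and $d_{R'}$ between them are monotone, so both lie in $R \cap R'$.
One of them has its interior strictly to the left of the other.
This contradicts Lemma~\ref{lem:sweep} for $R$ or for $R'$.
\end{proof}

\begin{rmk}
If $(\xi_+,\xi_-)$ is strongly adapted, we may take $V$ to be the Reeb field of $\xi_+$, up to sign.
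The Legendrian lifts of the red diagonals constructed here are then Reeb chords of $\Cc$.
\end{rmk}

\section{Perturbing the diagonals} \label{sec:perturb}

Consider a simple system, and two diagonals $d_R$ and $d_{R'}$ that cross at $p$.
By Proposition~\ref{prop:fill} their rectangles are comparable, say $R < R'$.
Call the crossing \textbf{aligned} if the orbit $p$ meets $d_R^\wedge$ strictly before $d_{R'}^\wedge$, and \textbf{misaligned} otherwise.

\emph{Crossings of the same color are always aligned.}
Indeed, $d_{R'}$ runs across $R$ from its bottom side to its top side, and meets $d_R$ just once, transversely.
So it is the steeper of the two at $p$, and Lemma~\ref{lem:lines} applies.
It remains to deal with red--blue crossings.

\begin{prop} \label{prop:align}
There is a simple diagonal system in which all crossings are aligned and the Legendrian lifts are pairwise disjoint.
\end{prop}

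\subsection{General position}

\begin{lem} \label{lem:stable}
Consider a $C^1$-continuous path of diagonal systems starting at a simple one.
Suppose that the Legendrian lifts for distinct overlapping rectangles of the same color stay disjoint.
Then every system on the path is simple, the same pairs of diagonals cross, and the crossing points move continuously.
In particular, simplicity is a $C^1$-open condition.
\end{lem}

\begin{proof}
The diagonals of two distinct overlapping rectangles stay transverse along the path.
Their endpoints are fixed, and an endpoint of one lies on the other only if it is an endpoint of both.
So their common points move continuously and their number is constant.

In a simple system the lifts in question are disjoint.
By local finiteness and equivariance they are a definite distance apart, so they stay disjoint along any short path.
\end{proof}

\begin{lem} \label{lem:generic}
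There is a simple system in which no two Legendrian lifts share an endpoint, and no point outside $\tC$ lies on three diagonals.
\end{lem}

\begin{proof}
A system is determined by finitely many arcs, which can be chosen independently.
By Proposition~\ref{prop:shoot} and Lemma~\ref{lem:stable}, the simple systems form a nonempty Baire space in the $C^\infty$ topology.
The statement consists of countably many open conditions, one for each pair or triple of rectangles, so it suffices to show that each is dense.

A common endpoint of two lifts is removed by turning one diagonal slightly at that end.
The equivariant extension of this change does not move the other end in question, since $\Gamma$ acts freely on $\tM$.

For a triple, first perturb so that no diagonal has a periodic point in its interior.
This is possible by Baire's theorem, since there are countably many periodic points.
If the three diagonals now pass through $p \notin \tC$, push one of them off $p$ by a small bump, and extend equivariantly.
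Since $p$ has trivial stabilizer, the other two do not move near $p$ if the support is small enough.
Their only common point is still $p$, so the triple point is gone.
\end{proof}

\subsection{Turning the blue diagonals}

\begin{proof}[Proof of Proposition~\ref{prop:align}]
Start with a system as in Lemma~\ref{lem:generic}.
At a misaligned crossing the two lifts are within flow time $L$ of each other, by Lemma~\ref{lem:time}.
So there are finitely many $\Gamma$-orbits of misaligned crossings.

Let $p$ be one of them, between a red diagonal $d_R$ and a blue diagonal $d_B$.
Let $\sigma$ be a segment of the orbit $p$ that starts on $d_B^\wedge$ and ends strictly on the correct side of $d_R^\wedge$.
Choose these segments equivariantly.
There are no triple points, so the segments are pairwise disjoint and each meets no lift other than its own two.
Choose pairwise disjoint neighborhoods $N_\sigma \subset \tM \setminus \tC$ with the same property, again equivariantly.

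Take smooth coordinates $(u,v)$ centered at $p$ in which $d_B$ is the $u$-axis and the $v$-axis is tangent to the stable leaf.
Under the identification of $\tM$ with the space of negative lines, $\sigma$ consists of the lines at $p$ whose slope $dv/du$ lies between $0$ and some number $\kappa$.
For small $\delta > 0$, take a smooth function $\beta$ supported in $[-\delta,\delta]$ with
\[
\beta(0) = 0, \qquad \beta'(0) = 1, \qquad -\delta \leq \beta' \leq 1.
\]
For instance, $\beta'$ can be a narrow peak with a shallow trough on either side.
Deform $d_B$ through the graphs $v = \theta \kappa \beta(u)$, for $0 \leq \theta \leq 1$.
If $\delta$ is small enough, the tangent lines of the moving part stay in $N_\sigma$.
So these arcs are diagonals, and their Legendrian lifts move only inside $N_\sigma$.
At $\theta = 1$ the diagonal still passes through $p$, and its lift passes through the far end of $\sigma$.

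Perform all these deformations simultaneously and equivariantly.
Lifts of the same color stay disjoint, so by Lemma~\ref{lem:stable} the system stays simple, with the same crossing pairs.
Every misaligned crossing has become aligned.
The two lifts at any other crossing never meet during the deformation, so that crossing stays aligned.
Finally, the lifts have disjoint interiors because all crossings are aligned, and their endpoints have not moved.
\end{proof}

\subsection{Legendrian position}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the diagonal system of Proposition~\ref{prop:align}, and the realization of $\Delta$ given by Proposition~\ref{prop:fill}.
The edge $e_R$ and the interior of $d_R^\wedge$ are lifts of the same arc.
So the latter is $\{\phi^{f(q)}(q) : q \in e_R\}$ for a smooth $\Gamma$-invariant function $f$ on the union of the edges.
This function is bounded, since the edges are relatively compact.

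Move each point $q$ of each edge along the path $\phi^{\theta f(q)}(q)$, for $0 \leq \theta \leq 1$.
At every crossing, the two edges lie in the same order along the orbit for $\theta = 0$ and for $\theta = 1$, namely the order of their rectangles.
The time between them is an affine function of $\theta$, so they never meet.
We obtain a proper smooth isotopy of the edges of $\Delta$ in $M \setminus \Cc$, whose velocity is a bounded multiple of $X$.

Extend that multiple from the track of the isotopy to a bounded smooth function $F$ on $(M \setminus \Cc) \times [0,1]$.
The time-dependent vector field $FX$ integrates to an isotopy of $M \setminus \Cc$ that preserves each oriented orbit.
Its time-one map keeps the faces positively transverse to $X$, and takes each edge to the interior of the corresponding $d_R^\wedge$.

The arcs $d_R^\wedge$ are pairwise disjoint, so they descend to smoothly embedded compact arcs in $M$.
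They are transverse to the stable and unstable foliations, because the diagonals are.
The blue ones are tangent to $\xi_+$ and the red ones to $\xi_-$.
Thus $\Delta$ is in Legendrian position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tsang}]
Apply Theorem~\ref{thm:main} to the bicontact structure of Lemma~\ref{lem:adapted}.
\end{proof}

\end{document}
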